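\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\wt}{{\mathtt{wt}}}
\newcommand{\C}{{\mathcal{C}}}

\begin{document}

\title{Short proofs of the square-root-like lower bounds for two classes of constacyclic codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Sun, Xie, Chen and Ding introduced a class of $q$-ary negacyclic codes of length $(q^m-1)/2$ and a class of $q$-ary constacyclic codes of length $(q^m-1)/(q-1)$, and bounded the minimum distances of these codes and their duals case by case. In this paper, all these bounds are derived from one determinant and two observations on $q$-adic digits. For the first class with $m$ even, a parity count replaces the search for arithmetic progressions, gives a stronger bound, and covers the missing case in which $m$ is a power of $2$. For the second class, one progression replaces thirteen. The bounds for the two associated classes of ternary self-dual codes follow.
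\end{abstract}

\section{Introduction}

Let $\gf(q)$ denote the field of order $q$, and let $\lambda$ be a nonzero element of it. We regard a vector $(c_0,\ldots,c_{n-1})\in\gf(q)^n$ as the polynomial $c(x)=c_0+c_1x+\cdots+c_{n-1}x^{n-1}$. A {\it $\lambda$-constacyclic code} of length $n$ is then an ideal $\C$ of $\gf(q)[x]/(x^n-\lambda)$, and it is {\it negacyclic} if $\lambda=-1$. We write $d(\C)$ for its minimum distance and $\C^\perp$ for its dual under the standard inner product. A {\it square-root-like lower bound} for a family of codes is a bound $d(\C)\geq c\sqrt n$ with $c>0$ depending only on $q$.

Many codes with such a bound are defined by conditions on $q$-adic digits. Binary cyclic codes of this kind were given in \cite{TD}, and were extended to larger fields in \cite{STKS,SLZ}. Constacyclic codes defined by digit conditions were studied in \cite{SDW}. Other constacyclic codes, with dimension near $n/2$ and minimum distance at least $cn/\log_q n$, were given in \cite{CS}.

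Chen, Sun, Xie, Chen and Ding \cite{CSXCD} defined one class of codes by the parity of the number of nonzero digits, and a second class by the sum of the digits. Their main result gives the dimensions, and lower bounds on the minimum distances, of these codes and their duals. It consists of Theorems 9, 10 and 11 of \cite{CSXCD} for the first class and Theorem 25 for the second class. Each bound is proved by finding an arithmetic progression in a defining set and applying the constacyclic BCH bound \cite{KS90}. For the first class with $m$ even, this takes four progressions, which are verified in fourteen cases. For the second class it takes thirteen progressions, and a further case analysis for the dual. We know of no other proof of these theorems.

This paper has two objectives:
\begin{enumerate}
\item Prove these theorems at full strength by a short, self-contained argument.
\item Remove the dependence of the bounds for the first class on the power of $2$ dividing an even $m$.
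\end{enumerate}
Its contributions are these:
\begin{enumerate}
\item For the first class, one argument treats all odd $q$, all even $m$, and both the code and its dual. It shows that a codeword of small weight $w$ would make the parity of the number of nonzero digits periodic with period $2w$, which it is not.
\item For the second class, both bounds follow from one identity for the least integer with a given digit sum. The proof does not distinguish the residues of $m$ modulo $4$.
\end{enumerate}

Section \ref{sec2} contains the determinant lemma. Sections \ref{sec3} and \ref{sec4} treat the first and the second class, respectively. Section \ref{sec5} deduces the bound for the ternary self-dual subcodes of the second class, and Section \ref{sec6} gives a summary.

\section{Preliminaries}\label{sec2}

Throughout, $q>2$, $m\geq 2$, $N=q^m-1$, $r>1$ is a divisor of $q-1$, and $n=N/r$. Fix a primitive element $\beta$ of $\gf(q^m)$, and put $\lambda=\beta^n\in\gf(q)$. The roots of $x^n-\lambda$ are the $\beta^a$ with $a$ in
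$$\Omega=\{a:~0\leq a<N,~a\equiv 1~({\rm mod}~r)\}.$$
Membership of an integer in a subset of $\Omega$ is always understood modulo $N$. Let $Z\subseteq\Omega$ be closed under multiplication by $q$. The $\lambda$-constacyclic code with {\it defining set} $Z$ is
$$\C(Z)=\{c\in\gf(q)^n:~c(\beta^a)=0~{\rm for~all}~a\in Z\}.$$
It is generated by $\prod_{a\in Z}(x-\beta^a)\in\gf(q)[x]$, so its dimension is $n-|Z|$.

All our bounds come from the next lemma. The factorization in its proof is the classical factorization of a syndrome matrix, which goes back to Peterson \cite{Peterson}. Ranks of such matrices were used to bound minimum distances by van Lint and Wilson \cite{LW} and by Schaub \cite{Schaub}.

\begin{lemma}\label{lem:det}
Suppose that $\C(Z)$ has a codeword of weight $w\geq 1$. Let $b,u,v$ be integers with $b\equiv 1\pmod r$ and $\gcd(u,N)=\gcd(v,N)=r$. Then there is a permutation $\pi$ of $\{0,\ldots,w-1\}$ such that
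$$b+ui+v\pi(i)\notin Z\qquad{\rm for~all}~0\leq i<w.$$
\end{lemma}

\begin{proof}
Write the codeword as $c(x)=\sum_{k=1}^w\gamma_kx^{p_k}$, with $\gamma_k\neq0$ and distinct $p_k\in\{0,\ldots,n-1\}$. Put $x_k=\beta^{p_k}$. For $0\leq i,j<w$,
$$c(\beta^{b+ui+vj})=\sum_{k=1}^w (x_k^u)^i\cdot\gamma_kx_k^b\cdot(x_k^v)^j.$$
Thus the $w\times w$ matrix with these entries is the product of a Vandermonde matrix, a nonsingular diagonal matrix and a transposed Vandermonde matrix. As $\beta^u$ and $\beta^v$ have order $n$, the $x_k^u$ are distinct, and so are the $x_k^v$. Hence the determinant is nonzero, and so is some term $\prod_i c(\beta^{b+ui+v\pi(i)})$ of its expansion.
\end{proof}

The constacyclic BCH bound \cite{KS90} is the case $i=0$.

\begin{lemma}\label{lem:bch}
If $\gcd(v,N)=r$ and $Z$ contains the $\delta\geq1$ integers $b+vj$, $0\leq j<\delta$, then $d(\C(Z))\geq\delta+1$.
\end{lemma}

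\begin{proof}
Lemma \ref{lem:det} with $u=v$ gives $b+v\pi(0)\notin Z$, so $\delta\leq\pi(0)\leq w-1$.
\end{proof}

We also use two standard facts on duals.

\begin{lemma}\label{lem:dual}
\begin{enumerate}
\item Reversing the coordinates of $\C(\Omega\setminus Z)$ gives $\C(Z)^\perp$. In particular, these two codes have the same parameters.
\item If $q=3$ and $\Omega\setminus Z=\{N-a:a\in Z\}$, then $\C(Z)$ is self-dual and all its weights are divisible by $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $c\in\C(Z)$ and $c'\in\C(\Omega\setminus Z)$, then $c(x)c'(x)$ is a multiple of $x^n-\lambda$ of degree at most $2n-2$. Its coefficient of $x^{n-1}$, which is $\sum_jc_jc'_{n-1-j}$, is therefore zero. The dimensions of the two codes add up to $n$.

2. The reversed word $x^{n-1}c'(x^{-1})$ vanishes at $\beta^a$ exactly when $c'$ vanishes at $\beta^{N-a}$. So $\C(Z)^\perp=\C(Z)$ by Part 1. The weight of a ternary word is congruent modulo $3$ to its inner product with itself.
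\end{proof}

For an integer $a\geq0$, let $\wt(a)$ be the number of its nonzero $q$-adic digits, and let $\wt_q(a)$ be the sum of its digits. Then $\wt_q(a)\equiv a\pmod{q-1}$, and both functions are additive over blocks of digits:
\begin{equation}\label{eq:add}
\wt(a+bq^s)=\wt(a)+\wt(b),\qquad \wt_q(a+bq^s)=\wt_q(a)+\wt_q(b)
\end{equation}
for $0\leq a<q^s$ and $b\geq0$. Multiplication by $q$ modulo $N$ rotates the $m$ digits of an element of $\Omega$, so any condition on $\wt$ or $\wt_q$ specifies a defining set.

\section{The first class of constacyclic codes}\label{sec3}

In this section $q$ is odd and $r=2$. Thus $n=(q^m-1)/2$, $\lambda=-1$, and $\Omega$ consists of the odd integers between $0$ and $N$. For $\epsilon\in\{0,1\}$, put
$$T_\epsilon=\{a\in\Omega:~\wt(a)\equiv\epsilon~({\rm mod}~2)\},\qquad \C_{(\epsilon,n)}=\C(T_\epsilon).$$
By Lemma \ref{lem:dual}, $\C_{(1,n)}^\perp$ has the parameters of $\C_{(0,n)}$. We first find the dimensions.

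\begin{lemma}\label{lem:dim}
$\dim\C_{(1,n)}=[q^m+(2-q)^m-2]/4$ and $\dim\C_{(1,n)}^\perp=[q^m-(2-q)^m]/4$.
\end{lemma}

\begin{proof}
The two dimensions are $|T_0|$ and $|T_1|$, and their sum is $n$. Since $a\equiv\wt_q(a)\pmod 2$, summing over each digit separately gives
$$\sum_{a=0}^{N}(-1)^{\wt(a)}=(2-q)^m,\qquad\sum_{a=0}^{N}(-1)^{\wt(a)+a}=1.$$
Subtracting, we get $2(|T_0|-|T_1|)=(2-q)^m-1$.
\end{proof}

Our first observation on digits is that adding $1$ to the leading digit does not change $\wt$:
\begin{equation}\label{eq:lead}
\wt(a+q^s)=\wt(a)\qquad{\rm if}~q^s\leq a<q^{s+1}.
\end{equation}
Indeed, the leading digit either stays nonzero or turns into the two digits $1,0$.

For odd $m$ we keep the two progressions of \cite[Theorem 9]{CSXCD}. Equation (\ref{eq:lead}) makes the second one immediate.

\begin{theorem}\label{thm:odd}
Let $m=2h+1\geq3$. Put $\eta=0$ if $q=3$, and $\eta=q-2$ if $q\geq5$. Then
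$$d(\C_{(1,n)})\geq q^h+1+\eta,\qquad d(\C_{(1,n)}^\perp)\geq(q-1)q^{h-1}+1.$$
\end{theorem}

\begin{proof}
Let $v=q^h+1$. Since $N\equiv q-1\pmod v$, we have $\gcd(v,N)=\gcd(v,q-1)=2$. For $0\leq i<q^h$, the integer $vi$ is even and less than $q^{2h}$, and $\wt(vi)=2\wt(i)$. By (\ref{eq:add}) and (\ref{eq:lead}), respectively,
$$(q-2)q^{2h}+vi\in T_1\quad(0\leq i<q^h),\qquad q^{2h-1}+vi\in T_0\quad(q^{h-1}\leq i<q^h).$$
The first membership also holds for $-\eta\leq i<0$, because then all $m$ digits of
$$(q-2)q^{2h}+vi=(q-3)q^{2h}+(q^h+i-1)q^h+(q^h+i)$$
are nonzero. Now apply Lemma \ref{lem:bch}.
\end{proof}

For even $m$ we use the whole permutation in Lemma \ref{lem:det}, and need no progression in $T_\epsilon$.

\begin{theorem}\label{thm:even}
Let $m=2h$. Then both $\C_{(1,n)}$ and $\C_{(1,n)}^\perp$ have minimum distance at least
$$\frac{q-1}{2}\,q^{h-1}+1.$$
\end{theorem}

\begin{proof}
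Suppose that $\C_{(\epsilon,n)}$ has a codeword of weight $w\geq1$ with $2w\leq(q-1)q^{h-1}$. We claim that
\begin{equation}\label{eq:period}
\wt(k+2w)\equiv\wt(k)\pmod 2\qquad{\rm whenever}~k\geq0~{\rm and}~k+2w<q^h.
\end{equation}
Choose $e\in\{0,1\}$ with $k+e$ odd. By Lemma \ref{lem:det} with $b=k+eq^h$, $u=2$ and $v=2q^h$, there is a permutation $\pi$ such that
$$(k+2i)+(e+2\pi(i))\,q^h\in T_{1-\epsilon}\qquad(0\leq i<w).$$
Both $k+2i$ and $e+2\pi(i)$ are less than $q^h$. So these odd integers are less than $N$, and (\ref{eq:add}) gives $\wt(k+2i)+\wt(e+2\pi(i))\equiv1-\epsilon\pmod2$. Summing over $i$ eliminates $\pi$:
$$\sum_{i=0}^{w-1}\wt(k+2i)+\sum_{j=0}^{w-1}\wt(e+2j)\equiv(1-\epsilon)w\pmod 2.$$
Since $(k+2)+2(w-1)<q^h$, the same congruence holds with $k+2$ in place of $k$ and with the same $e$. The difference of the two congruences is (\ref{eq:period}).

Taking $k=0$ in (\ref{eq:period}) shows that $\wt(2w)$ is even. As $\wt((q-1)q^{h-1})=1$, it follows that $2w<(q-1)q^{h-1}$. Let $q^s\leq2w<q^{s+1}$. Then $s\leq h-1$ and $q^s+2w<q^h$, so taking $k=q^s$ shows that $\wt(2w+q^s)$ is odd. This contradicts (\ref{eq:lead}).
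\end{proof}

Theorem 10 of \cite{CSXCD} gives the bound $q^{(m-2^e)/2}+q$ for both codes when $q\geq5$ and $m=2^e\ell$, with $e\geq1$ and $\ell\geq3$ odd. Theorem \ref{thm:even} is stronger, since in that case $h\geq3$ and
$$\frac{q-1}{2}\,q^{h-1}\geq2q^{h-1}\geq q^{(m-2^e)/2}+q.$$

\begin{example}
Let $q=5$. For $m=12$, the bound of \cite{CSXCD} is $630$, and Theorem \ref{thm:even} gives $6251$. For $m=8$, no bound is given in \cite{CSXCD}, and Theorem \ref{thm:even} gives $251$.
\end{example}

The ternary self-dual codes are a special case.

\begin{theorem}\label{thm:ternary}
Let $q=3$ and $m=2h\geq4$. Then $\C_{(1,n)}$ is a negacyclic self-dual code with parameters
$$\left[(3^m-1)/2,~(3^m-1)/4,~d\geq\max\{9,\,3^{h-1}+3\}\right].$$
\end{theorem}

\begin{proof}
Let $a\in\Omega$ have digits $a_j$, so that $N-a$ has digits $2-a_j$. Position $j$ contributes $2$ to $\wt(a)+\wt(N-a)$ if $a_j=1$, and contributes $1$ otherwise. As $a$ is odd, an odd number of the $a_j$ equal $1$. As $m$ is even, $\wt(a)+\wt(N-a)$ is odd. So $a\mapsto N-a$ exchanges $T_0$ and $T_1$. By Lemma \ref{lem:dual}, the code is self-dual and $3\mid d$. Theorem \ref{thm:even} gives $d>3^{h-1}$, whence $d\geq3^{h-1}+3$.

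This exceeds $9$ unless $m=4$. For that one code we use the progression $61+42j$ modulo $80$, $0\leq j<8$, from \cite{CSXCD}. In base $3$ its terms are
$$2021,\quad 0212,\quad 2102,\quad 1000,\quad 2120,\quad 1011,\quad 2201,\quad 1022.$$
They all lie in $T_1$, so $d\geq9$ by Lemma \ref{lem:bch}.
\end{proof}

Theorem 11 of \cite{CSXCD} gives $d\geq3^{h-1}+3$ for $m\equiv2\pmod4$ and $d\geq(3^{h-1}+15)/2$ for $m\equiv0\pmod4$. The latter number is $9$ for $m=4$ and is less than $3^{h-1}+3$ for $m\geq8$. Both bounds therefore follow from Theorem \ref{thm:ternary}.

\section{The second class of constacyclic codes}\label{sec4}

In this section $q>2$ is any prime power and $r=q-1$. Thus $n=(q^m-1)/(q-1)$, and $\lambda$ is a primitive element of $\gf(q)$. For $0\leq\ell\leq m-1$, put
$$T_{(q,m,\ell)}=\{a:~0\leq a\leq N,~\wt_q(a)=1+(q-1)\ell\},\qquad\C_{(q,m,\ell)}=\C(T_{(q,m,\ell)}).$$
These $m$ sets partition $\Omega$.

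For an integer $F=(q-1)s+y$ with $s\geq0$ and $0\leq y\leq q-2$, define
$$\mu(F)=(y+1)q^s-1.$$
Our second observation on digits is the following identity, which shows in particular that $\mu(F)$ is the least integer with digit sum $F$. Special cases of it are computed in the proof of \cite[Lemma 21]{CSXCD}.

\begin{lemma}\label{lem:mu}
If $0\leq i\leq\mu(F)$, then $\wt_q(i)+\wt_q(\mu(F)-i)=F$.
\end{lemma}

\begin{proof}
The digits of $\mu(F)$ are $y,q-1,\ldots,q-1$, so $i$ is subtracted from it without borrowing.
\end{proof}

This identity bounds the minimum distances of both the code and its dual. A binomial coefficient with a negative lower entry is taken to be zero.

\begin{theorem}\label{thm:second}
Let $0\leq\ell\leq m-1$, and let $t$ be any integer with $1\leq t\leq m/2$ and $\gcd(t,m)=1$. Then $\C_{(q,m,\ell)}$ and its dual have dimensions $n-K$ and $K$, where
$$K=\sum_{j=0}^m(-1)^j\binom mj\binom{(q-1)\ell-jq+m}{1+(q-1)\ell-jq},$$
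and
\begin{align}
d(\C_{(q,m,\ell)})&\geq1+\min\{2q^\ell,~q^t,~(q-1)q^{m-1-\ell}\},\label{eq:primal}\\
d(\C_{(q,m,\ell)}^\perp)&\geq q^{m-1-\ell}+2(q^\ell-1)/(q-1).\label{eq:dualbound}
\end{align}
\end{theorem}

\begin{proof}
Put $T=T_{(q,m,\ell)}$, $D=1+(q-1)\ell$ and $D'=(q-1)m-D$. If $0\leq a\leq N$, then $\wt_q(N-a)=(q-1)m-\wt_q(a)$, and so
\begin{equation}\label{eq:member}
a\in T\iff\wt_q(a)=D,\qquad -a\in T\iff\wt_q(a)=D'.
\end{equation}
By the definition of $\mu$,
\begin{equation}\label{eq:values}
\mu(D)=2q^\ell-1,\qquad\mu((q-1)t)=q^t-1,\qquad\mu(D')=(q-1)q^{m-1-\ell}-1.
\end{equation}

{\it Dimensions.} The size of $T$ is the coefficient of $z^D$ in $(1+z+\cdots+z^{q-1})^m=(1-z^q)^m(1-z)^{-m}$, which is $K$. This is the standard count, as in \cite{Sorensen}.

{\it The code.} Let $E=\min\{D,D'\}$ and $F=\min\{E,(q-1)t\}$. Then $\mu(F)<q^t$. Since $E\leq(q-1)m/2$, we have
$$0\leq E-F\leq(q-1)(m/2-t)\leq(q-1)(m-2t).$$
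Hence some $b$ with $0\leq b<q^{m-2t}$ has digit sum $E-F$. By (\ref{eq:add}) and Lemma \ref{lem:mu}, the integers
$$a_i=bq^{2t}+iq^t+(\mu(F)-i),\qquad0\leq i\leq\mu(F),$$
all have digit sum $E$. They lie between $0$ and $N$, so by (\ref{eq:member}) the set $T$ contains all the $a_i$ or all the $-a_i$. The $a_i$ form a progression with difference $q^t-1$, and $\gcd(q^t-1,N)=q^{\gcd(t,m)}-1=r$. Lemma \ref{lem:bch} gives $d(\C_{(q,m,\ell)})\geq\mu(F)+2$. As $\mu(F)$ is one of the three numbers in (\ref{eq:values}), this proves (\ref{eq:primal}).

{\it The dual.} By Lemma \ref{lem:mu}, a nonnegative integer below $\mu(D)$ has digit sum less than $D$, and likewise for $D'$. By (\ref{eq:member}), no integer strictly between $-\mu(D')$ and $\mu(D)$ is in $T$. Both endpoints are congruent to $1$ modulo $r$. So $\Omega\setminus T$ contains a progression with difference $r$ and $(\mu(D)+\mu(D'))/r-1$ terms. By Lemmas \ref{lem:bch} and \ref{lem:dual}, the dual has minimum distance at least $(\mu(D)+\mu(D'))/r$, which is (\ref{eq:dualbound}).
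\end{proof}

Theorem 25 of \cite{CSXCD} has the same dimensions and the same bound for the dual. To obtain its bound for the code when $m\geq3$, take
\begin{equation}\label{eq:t}
t=\begin{cases}
(m-1)/2&{\rm if}~m~{\rm is~odd},\\
(m-2)/2&{\rm if}~m\equiv0~({\rm mod}~4),\\
(m-4)/2&{\rm if}~m\equiv2~({\rm mod}~4).
\end{cases}
\end{equation}
Here $m-2t$ is $1$, $2$ or $4$, and $t$ is odd in the last two cases, so $\gcd(t,m)=1$. The right side of (\ref{eq:primal}) equals $2q^\ell+1$ for $\ell<t$, equals $q^t+1$ for $t\leq\ell\leq m-1-t$, and equals $(q-1)q^{m-1-\ell}+1$ for $\ell\geq m-t$. These are exactly the cases listed there. For $m=2$, the choice $t=1$ gives the bounds $3$ for $\ell=0$ and $q$ for $\ell=1$, which exceed the value listed there.

\begin{example}
Let $q=3$, $m=5$, $\ell=1$ and $t=2$. Then $E=F=3$, $\mu(F)=5$ and $b=0$. In base $3$ the $a_i$ are $00012$, $00111$, $00210$, $01002$, $01101$ and $01200$. Hence $d(\C_{(3,5,1)})\geq7$.
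\end{example}

\section{The self-dual subcodes of the codes $\C_{(3,m,\ell)}$}\label{sec5}

Theorem \ref{thm:second} also yields the second class of ternary self-dual codes, given in \cite[Theorem 33]{CSXCD}. The deduction is the one made there.

\begin{theorem}\label{thm:sub}
Let $q=3$, let $m\geq4$ be even, and let $t$ be given by (\ref{eq:t}). Let $J\subseteq\{0,\ldots,m-1\}$ contain exactly one element of each pair $\{\ell,m-1-\ell\}$, and put $Z=\bigcup_{\ell\in J}T_{(3,m,\ell)}$. Then $\C(Z)$ is a negacyclic self-dual code with parameters
$$\left[(3^m-1)/2,~(3^m-1)/4,~d\geq3^t+3\right].$$
\end{theorem}

\begin{proof}
Since $\wt_3(N-a)=2m-\wt_3(a)$, the map $a\mapsto N-a$ exchanges $T_{(3,m,\ell)}$ and $T_{(3,m,m-1-\ell)}$. By Lemma \ref{lem:dual}, $\C(Z)$ is self-dual and $3\mid d$. It is a subcode of $\C_{(3,m,\ell)}$ for $\ell=m/2-1$ or $\ell=m/2$, so $d\geq3^t+1$ by (\ref{eq:primal}). As $t\geq1$, we get $d\geq3^t+3$.
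\end{proof}

\section{Concluding remarks}\label{sec6}

The parameters given in \cite{CSXCD} for its two classes of constacyclic codes, their duals and the two classes of ternary self-dual codes were derived here from Lemma \ref{lem:det}, Equation (\ref{eq:lead}) and Lemma \ref{lem:mu}. The results compare with those of \cite{CSXCD} as follows.
\begin{enumerate}
\item For the first class with $m$ even, one parity count replaced four families of progressions, apart from eight integers checked for the ternary code of length $40$. It gave minimum distance greater than $\sqrt{2n}/3$ for the code and its dual, for every odd $q$ and every even $m$.
\item For the first class with $m$ odd, the progressions and the bounds are unchanged.
\item For the second class, one progression replaced thirteen, and the identity that produces it also gave the bound for the dual. The bounds are unchanged for $m\geq3$.
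\end{enumerate}
The exact minimum distances of the two classes are not determined by these arguments.

\end{document}
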